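\documentclass[12pt]{amsart}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\CEloc}{\mathrm{CE}(\overline{\mathcal M}^{1}_{g,4})}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Slope bounds for fourgonal fibrations]{An elementary proof of the slope bounds for fourgonal semistable fibrations}
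\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Beorchia-Zucconi bounds for the slope of a fourgonal semistable fibration, with no assumption on the ramification or on the singular fibers. The main tool is a Vandermonde determinant on a fibration of genus zero. We also correct the description of the case of equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon S\to B$ be a semistable fibration of genus $g\ge 2$ over $\mC$. Thus $S$ is a smooth projective surface, $B$ is a smooth projective curve, and the fibers are connected reduced nodal curves containing no $(-1)$-curve. Put $K_f=K_S-f^\star K_B$, $\omega_f=\sO_S(K_f)$ and $\chi_f=\deg f_\star\omega_f$. We always suppose that $f$ is not locally trivial, so that $\chi_f>0$ and the slope
$$
s(f)=\frac{K_f^2}{\chi_f}
$$
is defined.

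Cornalba-Harris \cite{CH} and Xiao \cite{X} proved that $s(f)\ge 4(g-1)/g$. Better bounds for trigonal fibrations are due, among others, to Stankova \cite{S} and to Barja-Stoppino \cite{BS}. Fourgonal fibrations were studied by Beorchia-Zucconi \cite{BZ}, whose Main Theorem is the subject of this paper. For sweeping families with $g\equiv 3 \bmod 6$, a stronger bound was found by Patel \cite{P}.

\subsection{The result}

For a cover $h\colon F\to\mP^1$ of degree four, let $\sE_F$ be the kernel of the trace $h_\star\omega_h\to\sO_{\mP^1}$. The {\it bundle of conics} of Casnati-Ekedahl \cite{CE} is
$$
\sF_F=\ker\big(\Sym^2\sE_F\to h_\star\omega_h^{2}\big)\cong\sO_{\mP^1}(\alpha)\oplus\sO_{\mP^1}(\beta),
$$
where $\alpha\le\beta$ and $\alpha+\beta=g+3$. It is {\it balanced} if $\beta-\alpha\le1$. The closure of the locus of fourgonal curves for which it is not balanced is denoted by $\CEloc$.

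\begin{mainthm}
Let $f\colon S\to B$ be a semistable fibration whose general fiber $F$ is a fourgonal curve of genus $g\ge10$, with gonal morphism $h\colon F\to\mP^1$. Write $B$ also for the modular image of $f$.
\begin{enumerate}
\item If $g$ is odd and $B\not\subset\CEloc$, then $s(f)\ge\frac{16(g-1)}{3g+1}$.
\item If $g$ is even and $B\not\subset\CEloc$, then $s(f)\ge\frac{16(g-1)}{3g+2}$.
\item If $h$ does not factorise, then $s(f)>\frac{24(g-1)}{5g+3}$.
\item If $h$ factorises through a double cover of a hyperelliptic curve of genus $\gamma<\frac{g-3}{6}$, then $s(f)\ge\frac{4(g-1)}{g-\gamma}$.
\end{enumerate}
\end{mainthm}

In \cite{BZ} it is also assumed that $f$ has a good Gorenstein factorisation, that $B$ lies in neither of the divisors $T$, $D$ of covers with non-simple branching, and, in (2)--(4), that a condition $(\dagger)$ on the singular fibers and on the branch divisor holds. None of these hypotheses is needed here. Statement (4) is also a special case of a theorem of Cornalba-Stoppino \cite[Theorem 3.1]{CS}, which we do not use.

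\begin{rem}
In \cite{BZ} the bound (3) is not strict, and equality is said to hold if and only if $f$ factorises through a finite degree four cover $\pi$ of a ruled surface with ramification divisor $R\equiv\frac14\pi^\star\pi_\star R$. As equality never occurs, the ``only if'' part is contained in our statement. The ``if'' part is false; see Example \ref{example}.
\end{rem}

All four bounds come from the single inequality
\begin{equation}\label{single}
s(f)\ge\frac{8(g-1)}{2g+2-\alpha}.
\end{equation}
To prove it we map a blow-up of $S$ to a fibration $Y\to B$ of genus zero with reduced fibers. Multiplication of differentials bounds $K_f^2-4\chi_f$ from below in terms of the direct images of three line bundles on $Y$. We then evaluate these line bundles along $g-4$ well chosen sections of $Y$. This turns the degrees of their direct images into intersection numbers, whatever the singular fibers are.

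Three ingredients come from \cite{BZ}: the maximal line subbundle of the bundle of conics, the cubic of singular conics (studied in \cite{C}) as a source of positivity, and the use of the Index Theorem. We dispense with Viehweg's weak positivity theorem, the Bogomolov-type inequalities, the analysis of the negative section, and the construction of a Gorenstein model. Estimating $\deg f_\star\omega_f^2$ through a multiplication map is a well-known method, used for instance by Konno \cite{K1}, \cite{K2}. Our sections are a function field version of Fekete points; see \cite{BE} for the general non-Archimedean theory, which is not needed below.

\subsection{The contents of each section}

Section 2 concerns only fibrations of genus zero. In Section 3 we construct $Y$ and study the bundle of conics by means of the classical resolvent of a quartic polynomial. Section 4 contains the proofs of (\ref{single}) and of the Main Theorem.

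\section{Preliminary results}

In this section $Y$ is a smooth projective surface and $p\colon Y\to B$ is a fibration of genus zero with {\it reduced} fibers, which are therefore trees of smooth rational curves. Let $L$ be a general fiber and $K=K_Y-p^\star K_B$. The {\it degree} of a divisor $A$ is $A\cdot L$. A curve is {\it vertical} if it lies in a fiber, and {\it horizontal} otherwise. Every section $\Sigma$ satisfies $K\cdot\Sigma=-\Sigma^2$.

For a vector bundle $\sG$ and a divisor $A$ on $Y$ we put
$$
d(\sG)=\deg p_\star\sG,\qquad d(A)=\deg p_\star\sO_Y(A).
$$
If $R^1p_\star\sG$ is a torsion sheaf, the Riemann-Roch theorem reads
\begin{equation}\label{RR}
d(\sG)=\ch_2(\sG)-\tfrac12c_1(\sG)\cdot K+\operatorname{length}R^1p_\star\sG.
\end{equation}

\subsection{The symmetric square of a rank three bundle}

\begin{lem}\label{sym}
Let $\sV$ be a rank three vector bundle on $Y$ such that $R^1p_\star\sV=0$ and $R^1p_\star\Sym^2\sV$ is torsion. If $\Lambda=c_1(\sV)+K$ has non-negative degree, then
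$$
d(\Sym^2\sV)\ge5\,d(\sV)+d(\Lambda).
$$
\end{lem}

\begin{proof}
If $\Lambda\cdot C\ge0$ for every vertical curve $C$, then $R^1p_\star\sO_Y(\Lambda)=0$. The claim then follows from (\ref{RR}), since
$$
c_1(\Sym^2\sV)=4c_1(\sV),\qquad \ch_2(\Sym^2\sV)=5\ch_2(\sV)+\tfrac12c_1(\sV)^2.
$$

Otherwise $\Lambda\cdot C<0$ for a component $C$ of a reducible fiber. As $K\cdot C=-2-C^2\ge-1$, we have $\deg\sV_{|C}\le0$, with equality only if $C^2=-1$. Moreover $H^1(\sV_{|C})=0$, so the summands of $\sV_{|C}$ have degree at least $-1$. This leaves two cases.

(a) $\sV_{|C}$ is trivial and $C^2=-1$. We contract $C$. The bundle $\sV$ descends, and the three terms of the inequality do not change.

(b) There is a surjection $\sV\to\sO_C(-1)$. We replace $\sV$ by the kernel, which is a vector bundle with the same $p_\star$ and $R^1p_\star$. This does not increase $d(\Sym^2\sV)$. It replaces $\Lambda$ by $\Lambda-C$, which has the same direct image because $\Lambda\cdot C<0$.

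In both cases the hypotheses are preserved, and it suffices to prove the claim for the new bundle. The process ends, since (a) lowers the Picard number and (b) lowers the divisor of zeros of the non-zero map $p^\star p_\star\sO_Y(\Lambda)\to\sO_Y(\Lambda)$.
\end{proof}

\subsection{Interpolation along sections}

\begin{prop}\label{fekete}
Let $\Lambda$ be a divisor of degree $n\ge1$ on $Y$. There is a $\mQ$-divisor $H$ of degree one such that:
\begin{enumerate}
\item $H\cdot C\ge0$ for every vertical curve $C$;
\item $K\cdot H=-(n+1)H^2\ge0$;
\item $d(A)\le(m+1)\,A\cdot H$ for every divisor $A$ of degree $m$ with $0\le m\le n$, and equality holds for $A=\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y_b$ be a singular fiber. The fiber of $p_\star\sO_Y(\Lambda)$ at $b$ is an $(n+1)$-dimensional subspace of $H^0(Y_b,\sO_{Y_b}(\Lambda))$. Since $Y_b$ is reduced, we can find smooth points $y_{b,0},\dots,y_{b,n}$ of $Y_b$ which impose independent conditions on this subspace. Choose distinct sections $\Sigma_0,\dots,\Sigma_n$ of $p$ such that $y_{b,i}\in\Sigma_i$ for all $b$ and $i$. They exist because a local section passes through each $y_{b,i}$, and the generic fiber $\mP^1_{\mC(B)}$ satisfies weak approximation. Set
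$$
H=\frac1{n+1}\sum_i\Sigma_i-\frac{\sum_{i<j}\Sigma_i\cdot\Sigma_j}{n(n+1)}\,L.
$$
Property (1) is clear. Expanding the products we find
$$
K\cdot H=-(n+1)H^2=-\frac1{n(n+1)}\sum_{i<j}(\Sigma_i-\Sigma_j)^2.
$$
Since $\Sigma_i-\Sigma_j$ has degree zero, (2) follows from the Index Theorem.

For (3), take $J\subset\{0,\dots,n\}$ with $m+1$ elements and consider the evaluation map
$$
p_\star\sO_Y(A)\longrightarrow\bigoplus_{i\in J}\sO_Y(A)_{|\Sigma_i}
$$
between vector bundles of rank $m+1$ on $B$. Near a smooth fiber choose a fiber coordinate $z$ in which the sections have equations $z=z_i$. The determinant of the map is then the Vandermonde determinant $\prod_{i<j}(z_j-z_i)$, where $i,j\in J$. Its zeros account for all the intersections of these sections, which do not meet on the singular fibers. Hence
\begin{equation}\label{vandermonde}
d(A)\le\sum_{i\in J}A\cdot\Sigma_i-\sum_{i,j\in J,\ i<j}\Sigma_i\cdot\Sigma_j.
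\end{equation}
For $A=\Lambda$ the determinant has no other zeros, by the choice of the $y_{b,i}$, so equality holds. Now average (\ref{vandermonde}) over all $J$. An index occurs with frequency $\frac{m+1}{n+1}$ and a pair with frequency $\frac{m(m+1)}{n(n+1)}$, so the right-hand side averages to $(m+1)A\cdot H$.
\end{proof}

\begin{cor}\label{adjoint}
Let $H$ be as above, and let $\Delta=\sum w_j\Delta_j$ be a $\mQ$-divisor, where the $\Delta_j$ are distinct sections, $0\le w_j\le1$ and $2\le\sum w_j\le n+2$. Then $(K+\Delta)\cdot H\ge0$.
\end{cor}

\begin{proof}
The conditions on $(w_j)$ define a polytope whose vertices have coordinates $0$ or $1$. By linearity we may thus assume that $\Delta=\Delta_1+\dots+\Delta_k$ with $2\le k\le n+2$. By Proposition \ref{fekete} (3) and by (\ref{RR}),
$$
(k-1)(K+\Delta)\cdot H\ge d(K+\Delta)\ge\tfrac12(K+\Delta)\cdot\Delta=\sum_{i<j}\Delta_i\cdot\Delta_j\ge0.
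$$
\end{proof}

\section{The Casnati-Ekedahl bundle of conics}

\subsection{A model of the fibration}\label{model}

Let $f\colon S\to B$ be a semistable fibration whose generic fiber has a morphism of degree four to $\mP^1_{\mC(B)}$. We denote by $h\colon F\to\mP^1$ the induced morphism on a general fiber. A finite base change, followed by the minimal resolution, preserves semistability and multiplies both $K_f^2$ and $\chi_f$ by its degree. We may therefore make such base changes freely.

In particular we may assume that the branch points on the generic fiber are rational, so that they define sections of $B\times\mP^1$. Blow up their intersection points until they become disjoint, and call the result $p\colon Y\to B$. Each center lies on a section, hence is a smooth point of its fiber. So the fibers of $p$ are reduced, and Section 2 applies.

Let $\widehat X$ be the normalisation of $Y$ in $\mC(S)$. Its branch locus lies in a union of disjoint sections and of fibers. A normal finite cover of a smooth surface branched over a normal crossing divisor has only cyclic quotient singularities, and these are rational \cite[Chapter III, Sections 3 and 5]{BHPV}. Choose a resolution $X$ of $\widehat X$ which dominates $S$:
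$$
\xymatrix{X\ar[d]_{\tau}\ar[r]^{\pi}&Y\ar[d]^{p}\\ S\ar[r]^{f}&B.}
$$
Put $R=K_X-\pi^\star K_Y$. Since $\widehat X$ is finite and flat over $Y$ and has rational singularities, duality gives
$$
\pi_\star\sO_X=\sO_Y\oplus\sE^\vee,\qquad\pi_\star\sO_X(R)=\sO_Y\oplus\sE,
$$
where $\sE$, the kernel of the trace, is locally free of rank three. Put $c=c_1(\sE)$. The branch divisor $\pi_\star R$ is cut out by the discriminant of $\pi_\star\sO_X$, so $\pi_\star R\equiv2c$ and $c\cdot L=g+3$.

Let $\sV=\sE(K)$, so that $\pi_\star\omega_{X/B}=\sO_Y(K)\oplus\sV$. By the Leray spectral sequence, $R^1p_\star\pi_\star\omega_{X/B}=\sO_B\oplus R^1p_\star\sV$ injects into $R^1f_\star\omega_f=\sO_B$. As $p_\star\sO_Y(K)=0$, we obtain
\begin{equation}\label{hodge}
R^1p_\star\sV=0,\qquad d(\sV)=\chi_f.
\end{equation}

\subsection{The resolvent cubic}

Let $\sF$ be the kernel of the multiplication map $\Sym^2\sE\to\pi_\star\sO_X(2R)$. It is reflexive, hence locally free.

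Outside finitely many points of $Y$, the map $\pi$ is finite with curvilinear fibers. There we can write locally
$$
\pi_\star\sO_X=\sO_Y[x]/(\varphi),\qquad\varphi=x^4+\varphi_1x^3+\varphi_2x^2+\varphi_3x+\varphi_4.
$$
By Euler's formula, $\sO_X(R)$ is generated by $1/\varphi'(x)$ and $\sE$ has the basis $e_i=x^i/\varphi'(x)$, $i=0,1,2$. So the multiplication map is surjective there, and $\sF$ has the basis
$$
q_1=e_1^2-e_0e_2,\qquad q_2=e_2^2+\varphi_1e_1e_2+\varphi_2e_1^2+\varphi_3e_0e_1+\varphi_4e_0^2.
$$
Hence $\sF_{|L}=\sF_F$. Since $c_1(\pi_\star\sO_X(2R))\equiv c_1(\pi_\star\sO_X)+2\pi_\star R\equiv3c$, and this relation holds also for linear equivalence, we have $c_1(\sF)=4c-3c=c$.

If $x_1,\dots,x_4$ are the roots of $\varphi$ and $\theta=x_1x_2+x_3x_4$, then
\begin{equation}\label{pairs}
q_2-\theta q_1=\big(e_2-(x_1+x_2)e_1+x_1x_2e_0\big)\big(e_2-(x_3+x_4)e_1+x_3x_4e_0\big).
\end{equation}
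The three partitions of the roots into two pairs give three values of $\theta$, whose differences are $(x_1-x_4)(x_2-x_3)$ and its conjugates. They are the roots of the cubic polynomial $\det(q_2-tq_1)$, whose leading coefficient is a non-zero constant. Thus this cubic has the same discriminant as $\varphi$, up to a non-zero constant.

Let $(\alpha,\beta)$, $\alpha\le\beta$, be the splitting type of $\sF_F$. Saturating a summand of degree $\beta$ on the generic fiber, we get an exact sequence
\begin{equation}\label{MN}
0\to\sO_Y(M)\to\sF\to\sO_Y(N),
\end{equation}
where $M+N=c$, $M\cdot L=\beta$, $N\cdot L=\alpha$, and the last map is surjective outside a finite set. The determinant of a conic is a cubic form on $\sF$ with values in $\sO_Y(2c)$. Outside that finite set, take a local basis $q,q'$ of $\sF$ such that $q$ generates $\sO_Y(M)$, and write
$$
\det(\xi q+\eta q')=a_0\xi^3+a_1\xi^2\eta+a_2\xi\eta^2+a_3\eta^3.
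$$
The coefficient $a_0$, the expression $u=a_1^2-3a_0a_2$ and the discriminant $\delta$ of this form do not change if we add a multiple of $q$ to $q'$. So they define sections, which extend over the finite set:
$$
a_0\in H^0(\sO_Y(3N-c)),\qquad u\in H^0(\sO_Y(2N)),\qquad\delta\in H^0(\sO_Y(2c)).
$$
By the previous paragraph $\delta$ cuts out the branch divisor of $\pi$. It therefore vanishes to order at most three along every curve.

\begin{prop}\label{effective}
After a further base change we have $N\equiv2\Delta+Z$, where $Z$ is an effective vertical $\mQ$-divisor and $\Delta$ is a combination of distinct sections with rational coefficients in $[0,1]$.
\end{prop}

\begin{proof}
Modulo $a_0$ we have $\delta=a_1^2(a_2^2-4a_1a_3)$ and $u=a_1^2$, so $\delta$ lies in the ideal $(a_0,u)$. Along any curve, then, $a_0$ or $u$ vanishes to order at most three. Hence one of the two sections $a_0^2\delta$ and $u^3$ of $\sO_Y(6N)$ vanishes along it to order at most nine. By Bertini's theorem, the divisor of a general linear combination of them has all its multiplicities at most nine. Write it as $12\Delta+6Z$, with $\Delta$ horizontal and $Z$ vertical.

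On the generic fiber the formation of $a_0$, $u$ and $\delta$ commutes with finite extensions of $\mC(B)$. Pass to an extension over which the points of $\Delta$ on the generic fiber are rational, and repeat the construction of $Y$ and $X$, keeping the same summand and the same linear combination. The components of $\Delta$ are now sections, with the same coefficients as before.
\end{proof}

\subsection{The general splitting type}

The following facts go back to Schreyer \cite{Sch}; compare \cite[Section 3]{BZ}. We include a direct proof.

\begin{lem}\label{split}
\begin{enumerate}
\item If $h$ does not factorise, then $a_0\ne0$ and $\alpha\ge(g+3)/3$.
\item If $h$ factorises through a double cover of a curve $\Gamma$ of genus $\gamma$, and $g\ge4\gamma+1$, then $\alpha=2\gamma+2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a_0=0$, then over a general point of $L$ the conic $q$ is one of the three pairs of lines (\ref{pairs}). The monodromy of $h$ then preserves a partition of the sheets into two pairs, and $h$ factorises. So $a_0\neq0$, and $3\alpha-(g+3)=(3N-c)\cdot L\ge0$.

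(2) Write $h=h_2\circ h_1$ with $h_1\colon F\to\Gamma$. The kernel $\sM$ of the trace $h_{1\star}\omega_h\to\omega_{h_2}$ is a line bundle with $h_1^\star\sM=\omega_h$. Thus $\deg\sM=g+3$, and $h_{2\star}\sM$ is a subbundle of $\sE_F$. Since $h_2$ has degree two, the multiplication map $\Sym^2h_{2\star}\sM\to h_{2\star}\sM^2$ is surjective. Its kernel is a line subbundle of $\sF_F$ of degree
$$
3(g+2-\gamma)-(2g+5-\gamma)=g+1-2\gamma.
$$
The quotient has degree $2\gamma+2\le g+1-2\gamma$, so the extension splits.
\end{proof}

\section{The main theorem}

\subsection{A bound in terms of the splitting type}

\begin{thm}\label{general}
Let $f$ be as in Subsection \ref{model}, with $g\ge6$ and $\alpha\ge4$. Then
$$
s(f)\ge\frac{8(g-1)}{2g+2-\alpha}.
$$
The inequality is strict if $h$ does not factorise and $\alpha=(g+3)/3$.
\end{thm}

\begin{proof}
Make the base change of Proposition \ref{effective}. The divisors
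$$
A_1=M+2K,\qquad A_2=N+2K,\qquad\Lambda=A_1+A_2=c+4K=c_1(\sV)+K
$$
have the non-negative degrees $\beta-4$, $\alpha-4$ and $g-5$. Let $H$ be the $\mQ$-divisor associated with $\Lambda$ by Proposition \ref{fekete}.

Consider the exact sequence
$$
0\to\sF(2K)\to\Sym^2\sV\to\pi_\star\omega_{X/B}^2.
$$
On $L$ the last map is surjective and the two outer terms have no $H^1$. Hence $R^1p_\star\Sym^2\sV$ is torsion, and the map from $p_\star\Sym^2\sV$ to $p_\star\pi_\star\omega_{X/B}^2=f_\star\omega_f^2$ is generically surjective. It follows that
$$
K_f^2+\chi_f=\deg f_\star\omega_f^2\ge d(\Sym^2\sV)-d(\sF(2K)).
$$
In the same way (\ref{MN}) gives $d(\sF(2K))\le d(A_1)+d(A_2)$. We apply first Lemma \ref{sym} together with (\ref{hodge}), and then Proposition \ref{fekete} (3):
\begin{equation}\label{key}
\begin{aligned}
K_f^2-4\chi_f&\ge d(\Lambda)-d(A_1)-d(A_2)\\
&\ge(g-4)\,\Lambda\cdot H-(\beta-3)\,A_1\cdot H-(\alpha-3)\,A_2\cdot H\\
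&=(\alpha-4)\,\Lambda\cdot H+(\beta-\alpha)\,A_2\cdot H.
\end{aligned}
\end{equation}

It remains to estimate two intersection numbers. The divisor $\Delta$ of Proposition \ref{effective} has degree $\alpha/2$, which lies between $2$ and $g-3$. By Corollary \ref{adjoint} and Proposition \ref{fekete} (1),
\begin{equation}\label{first}
A_2\cdot H=2(K+\Delta)\cdot H+Z\cdot H\ge0.
\end{equation}

Next, $\tau^\star K_f-\frac{g-1}2\pi^\star H$ has degree zero on the general fiber of $X\to B$. By the Index Theorem its square is non-positive, that is
$$
\frac{K_f^2}{g-1}\le\tau^\star K_f\cdot\pi^\star H-(g-1)H^2.
$$
The divisor $K_{X/B}-\tau^\star K_f$ is effective and vertical, and $\pi_\star K_{X/B}\equiv2c+4K=2\Lambda-4K$. So Proposition \ref{fekete} (1) and (2) give
$$
\tau^\star K_f\cdot\pi^\star H\le(2\Lambda-4K)\cdot H=2\Lambda\cdot H+4(g-4)H^2.
$$
Since $H^2\le0$, we conclude that
\begin{equation}\label{second}
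\frac{K_f^2}{g-1}\le2\Lambda\cdot H+3(g-5)H^2\le2\Lambda\cdot H.
\end{equation}
Substituting (\ref{first}) and (\ref{second}) into (\ref{key}) yields
$$
K_f^2-4\chi_f\ge\frac{\alpha-4}{2g-2}\,K_f^2,
$$
which is the required bound. In particular $K_f^2>0$, and so $\Lambda\cdot H>0$.

Suppose finally that $h$ does not factorise and $3\alpha=g+3$. Then $a_0\neq0$ by Lemma \ref{split}. Its divisor has class $3N-c$ and degree zero, so it is vertical. Therefore
$$
3A_2\cdot H=(3N-c)\cdot H+2K\cdot H+\Lambda\cdot H>0.
$$
As $\beta=2\alpha$, the last term of (\ref{key}) is positive and the bound is strict.
\end{proof}

\subsection{Proof of the main theorem}

The degree four morphisms from the smooth fibers of $f$ to $\mP^1$ are parametrised by a $B$-scheme of finite type. In each of the four cases, those with the relevant property (balanced bundle of conics, no factorisation, or a factorisation of genus $\gamma$) form a constructible subset which dominates $B$. Choose a curve in this subset dominating $B$. After the corresponding base change we are in the situation of Subsection \ref{model}.

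In cases (1) and (2) the bundle $\sF_F$ is balanced, so $\alpha=(g+3)/2$ and $\alpha=(g+2)/2$ respectively. By Lemma \ref{split}, $\alpha\ge(g+3)/3$ in case (3) and $\alpha=2\gamma+2$ in case (4), where $\gamma\ge1$ because $F$ is not hyperelliptic. Thus $\alpha\ge4$ in all cases. The bound of Theorem \ref{general} is strictly increasing in $\alpha$, and at these four values it equals
$$
\frac{16(g-1)}{3g+1},\qquad\frac{16(g-1)}{3g+2},\qquad\frac{24(g-1)}{5g+3},\qquad\frac{4(g-1)}{g-\gamma}.
$$
Strictness in (3) follows from this monotonicity if $\alpha>(g+3)/3$, and from the last assertion of Theorem \ref{general} if $\alpha=(g+3)/3$.\qed

\begin{exa}\label{example}
We show that the condition $R\equiv\frac14\pi^\star\pi_\star R$ does not give equality in (3), even under all the hypotheses of \cite{BZ}. Let $B=\mP^1$, $Y=\mP^1\times B$ and $\sL=\sO_Y(3,1)$. In the total space of $\sL$ consider the surface
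$$
S\colon\quad x^4+\varphi_1x^3+\varphi_2x^2+\varphi_3x+\varphi_4=0,
$$
with general $\varphi_i\in H^0(\sL^i)$. It is smooth, and $\pi\colon S\to Y$ is a finite Gorenstein cover with $\sO_S(R)=\pi^\star\sL^3$. Hence $R\equiv\frac14\pi^\star\pi_\star R$.

The equations of the fibers of $f\colon S\to B$ lie in the affine space $\bigoplus_{i=1}^4H^0(\sO_{\mP^1}(3i))$. In this space one can prescribe the $2$-jet of the equation at one point, or its $1$-jets at two points. So the general member is simply branched over $\mP^1$. For the same reason, the members with two singular points, or with a singularity other than a node with unramified branches, have codimension at least two. Our family is a general section of a globally generated bundle on $B$, so it avoids them. Since $\omega_f=\pi^\star\sO_Y(7,3)$, its fibers are stable curves of genus $15$.

Being simply branched, $h$ does not factorise, and by the Castelnuovo-Severi inequality $F$ has no other pencil of degree at most four. Thus $F$ is fourgonal and $B$ lies in neither $T$ nor $D$. The description of the singular fibers, and the absence of negative sections on $Y$, give $(\dagger)$. However $K_f^2=168$, and $\sE=\sL\oplus\sL^2\oplus\sL^3$ gives $\chi_f=2+10+24=36$. So
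$$
s(f)=\frac{14}3>\frac{56}{13}=\frac{24(g-1)}{5g+3}.
$$
\end{exa}

\end{document}
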